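\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Weyl}{\mathcal{W}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Hodge Groups by Counting Weights]{Hodge Groups for Hodge Numbers $(n,0,\ldots,0,n)$ by Counting Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Flapan's classification of the Hodge groups of simple polarizable $\Q$-Hodge structures with Hodge numbers $(n,0,\ldots,0,n)$ for $n$ equal to $1$, a prime, or $4$. The proof only computes the rank of the Hodge group. It uses no classification of endomorphism algebras or of minuscule weights, and it includes the theorems of Tankeev-Ribet and Moonen-Zarhin on abelian varieties. The same method treats $n=2p$, for $p$ an odd prime. Here Flapan's statement fails in three situations. We give counterexamples and prove a corrected statement under the original hypotheses.
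\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $V$ be a simple polarizable $\Q$-Hodge structure of weight $w\ge1$ whose Hodge decomposition has just two terms,
\[V_\C=V^{w,0}\oplus V^{0,w},\]
each of dimension $n$. One says that $V$ has Hodge numbers $(n,0,\ldots,0,n)$. For $w=1$ this is the first cohomology of a simple abelian variety of dimension $n$. The \emph{Hodge group} $Hg(V)$ controls the Hodge classes in the tensor powers of $V$. It lies in the \emph{Lefschetz group} $Lef(V)$, which depends only on the polarization and the endomorphism algebra $L$ of $V$. The problem is to decide when the two groups differ, and how.

For abelian varieties of prime dimension they never differ, by Tankeev \cite{tankeev82} and Ribet \cite{ribet83}. Moonen and Zarhin \cite{mz} found the exceptions in dimension $4$, and Tankeev \cite{tankeev99} studied dimension $2p$. Flapan \cite[Section 12]{flapan} treated all weights $w$, for $n$ equal to $1$, a prime, or $4$, and under some hypotheses for $n=2p$. That proof goes through the algebras $L$ allowed by Albert's classification and by Totaro's theorem \cite{totaro}. For each it uses some combination of the table of minuscule weights, a theorem of Serre \cite{serre67}, estimates for binomial coefficients, bounds for CM types, and the earlier theorems on abelian varieties.

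In this paper we replace that analysis by one observation. The Weyl group and the Galois group together permute the weights of $V$ transitively, and the Hodge cocharacter is a $\pm1$-valued function on the weights whose translates span all cocharacters. So the weights behave like the embeddings of a CM field with a CM type, whatever $L$ and $w$ may be. Ribet's two elementary arguments for the rank of a CM type therefore compute the rank of $Hg(V)$ in general, and a Hodge group of full rank is the Lefschetz group. This gives Theorem \ref{primethm}, for $n$ equal to $1$ or a prime, with no case distinction on $L$. When $n=4$ and the rank is not full, the weights are the vertices of a cube. The four exceptional groups in Theorem \ref{fourthm} then arise according as the edges and the face diagonals of the cube are roots or not.

For $n=2p$ the same method gives Theorem \ref{2pthm}, with a single appeal to the list of minuscule weights. This theorem has the hypotheses of \cite[Theorem 12.7]{flapan} but not quite its conclusion, because that conclusion is false in the following situations.
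\begin{enumerate}
\item If $p=5$, $L=\Q$ and $w$ is odd, the Hodge group can be a form of $SL(6)/\mu_3$ acting on $\bigwedge^3\C^6$, rather than $Sp(20)$.
\item If $L$ is a CM field of degree $4$ or $2p$, the Hodge group is never the special unitary group given there. It has that group as derived group, and a center of dimension $1$ or $p-1$ respectively.
\item If $p\ge7$ and $L$ is a Galois CM field of degree $4p$, dihedral over the given imaginary quadratic field, the Hodge group can have dimension $p$ rather than $2p-1$.
\end{enumerate}
In all other cases we prove the conclusion as stated in \cite{flapan}. The phenomena in (1) and (3) are not new. Tankeev excludes $p=5$ in \cite{tankeev99}, and degenerate CM types on dihedral fields were constructed by Dodson \cite{dodson} (see also \cite{gordon}).

The ingredients of the proof are also known. The facts about weights in Section \ref{weights} go back to Serre \cite{serre79}; see \cite[Lemma 6.1]{zywina}. Lemma \ref{bds} is a form of a theorem of Borel and de Siebenthal \cite{bds}, and reduction to an equality of ranks is familiar from the Mumford-Tate conjecture \cite[Theorem 4.3]{lp}. The two halves of Proposition \ref{rankprop} are Ribet's arguments for CM types \cite{ribet80,ribet83}. The closest precedent for our method is Orr's extension \cite{orr} of the first of them beyond the CM case, which is also used in \cite{flapan}. Our contribution is to extend the second as well, and to see that these, together with the cube, give the whole classification for $n=1$, $p$, and $4$. For $n=2p$ we also use the standard arguments on tensor factors (compare \cite{borovoi}) and on Goursat's lemma (compare \cite{ribet83}).

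Section \ref{background} fixes notation. Sections \ref{weights} and \ref{ranks} study the weights and the rank of the Hodge group, and Section \ref{main} proves the three theorems. Section \ref{examples} constructs the exceptional groups and the counterexamples, and Section \ref{applications} records the consequence for the Hodge Conjecture. Numbered references to \cite{flapan} are to the arXiv version.

\section{Background on Hodge Structures}\label{background}

Unless stated otherwise, $V$ is a simple polarizable $\Q$-Hodge structure of weight $w\ge1$ with Hodge numbers $(n,0,\ldots,0,n)$. The facts in this section are standard; see \cite{moonen,murty}.

\subsection{The Hodge Group and the Endomorphism Algebra}

Let $\mu_0\colon\mathbb{G}_m\to GL(V_\C)$ be the cocharacter acting by $z$ on $V^{w,0}$ and by $z^{-1}$ on $V^{0,w}$. The Hodge group $H=Hg(V)$ is the smallest $\Q$-subgroup of $GL(V)$ through which $\mu_0$ factors. It is connected and reductive, it preserves the polarization, and its commutant is the endomorphism algebra $L$ of $V$.

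The algebra $L$ is a division algebra. Its center $F_0$ is totally real (Types I, II, III) or a CM field (Type IV), and the adjoint involution of the polarization restricts to complex conjugation on $F_0$. Write $[L:F_0]=q^2$. Type I is the case of a totally real field. As $L\otimes\C$ is a product of copies of $M_q(\C)$, we have
\[V_\C\cong\bigoplus_{\sigma\colon F_0\to\C}W_\sigma^{\oplus q},\qquad W_{\overline\sigma}\cong W_\sigma^*,\]
where the $W_\sigma$ are irreducible, pairwise non-isomorphic representations of $H_\C$.

\subsection{The Lefschetz Group}

The Lefschetz group $G=Lef(V)$ is the identity component of the group of isometries of $V$ that commute with $L$. It contains $H$, and
\[G_\C=\prod_{\{\sigma,\overline\sigma\}}G_\sigma,\qquad
G_\sigma=\begin{cases}Sp(W_\sigma)\text{ or }SO(W_\sigma)&\text{if }\sigma=\overline\sigma,\\ GL(W_\sigma)&\text{if }\sigma\ne\overline\sigma.\end{cases}\]
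By Schur's lemma the center of $H$ acts on each $W_\sigma$ by scalars, so it is central in $G$.

\subsection{Weil Type}

Let $E\subseteq L$ be an imaginary quadratic field. We say $V$ is of \emph{Weil type} for $E$ if each of the two eigenspaces of $E$ on $V_\C$ meets $V^{w,0}$ in dimension $n/2$. In the terminology of \cite{flapan}, $V$ is an $E$-Hodge structure with Hodge numbers $(n/2,0,\ldots,0,n/2)$. The condition says that $\mu_0$ has determinant $1$ on both eigenspaces. So if $V$ is of Weil type for $E\subseteq F_0$, then $H$ lies in
\[M=\bigl(G\cap SL_E(V)\bigr)^0,\]
a reductive group whose rank is one less than that of $G$. If $L=E$, then $M$ is the special unitary group of $V$ over $E$. If $L$ is a field of degree $2n$, then $M$ is the torus $SU_{L/E}$ of elements $x\in L^*$ with $x\overline x=1$ and $\mathrm{Norm}_{L/E}(x)=1$.

\section{Weights of the Hodge Group}\label{weights}

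Choose a maximal torus $T\subseteq H$ defined over $\Q$, and a cocharacter $\mu$ of $T_\C$ that is $H(\C)$-conjugate to $\mu_0$. Let $\Omega_\sigma$ be the set of weights of $T_\C$ on $W_\sigma$, and let $\Omega=\bigcup_\sigma\Omega_\sigma$. Then $\Omega=-\Omega$, and $\Omega$ spans $X^*(T)\otimes\Q$ because $V$ is faithful. We may therefore regard
\[Y=X_*(T)\otimes\Q\]
as a space of odd functions on $\Omega$. It separates the points of $\Omega$ and has dimension $\rank H$. Here and below, rank means absolute rank.

Let $\Gamma$ be the group of automorphisms of $X^*(T)$ generated by the Weyl group $\Weyl$ and by the action of $\Aut(\C)$. It permutes the roots, the simple factors of $H_\C$, and the sets $\Omega_\sigma$, and it acts faithfully on $\Omega$. Every element of the orbit $\Gamma\mu$ takes only the values $\pm1$ on $\Omega$. In particular $0\notin\Omega$.

\begin{lem}\label{span}
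The orbit $\Gamma\mu$ spans $Y$.
\end{lem}

\begin{proof}
As a $\Weyl$-module, $Y$ is the sum of its central part, on which $\Weyl$ acts trivially, and of pairwise non-isomorphic nontrivial irreducible modules, one for each simple factor of $H_\C$. The span $Y'$ of $\Gamma\mu$ is $\Weyl$-stable, so it is the sum of a central subspace and some of these modules. Hence $Y'$ is the rational cocharacter space of a maximal torus of a connected normal subgroup $N\subseteq H_\C$. Since $Y'$ is Galois-stable, $N$ is defined over $\Q$. Now $\mu$ factors through $N$, and so does its conjugate $\mu_0$. Thus $N=H_\C$.
\end{proof}

\begin{lem}\label{transitive}
\leavevmode
\begin{enumerate}
\item Every root $\alpha$ equals $s_\alpha\lambda-\lambda$ for some $\lambda\in\Omega$, where $s_\alpha$ is the reflection in $\alpha$.
\item The sets $\Omega_\sigma$ are distinct $\Weyl$-orbits, and $|\Omega_\sigma|=\dim W_\sigma$.
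\item The group $\Gamma$ is transitive on $\Omega$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\alpha$ be a root. By Lemma \ref{span} some element of $\Gamma\mu$ is nonzero on $\alpha$. It takes only two values on $\Omega$, so a line parallel to $\alpha$ contains at most two weights. Hence if $\lambda$ and $\lambda+\alpha$ are both weights, $s_\alpha$ exchanges them. Such a pair exists because the root vector of $\alpha$ acts nontrivially on $V_\C$. This proves (1).

Since $W_\sigma$ is generated from a highest weight vector by root vectors, it also follows that all its weights are $\Weyl$-conjugate to the highest one. So they have multiplicity $1$, and non-isomorphic $W_\sigma$ give different orbits. This proves (2). Finally, $\Aut(\C)$ permutes the embeddings $\sigma$ transitively, which gives (3).
\end{proof}

By (2), the rank of $G_\sigma$ is $\frac12|\Omega_\sigma\cup\Omega_{\overline\sigma}|$. Hence
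\begin{equation}\label{rankG}
\rank G=\tfrac12|\Omega|=n/q.
\end{equation}

\section{The Rank of the Hodge Group}\label{ranks}

\begin{lem}\label{bds}
Let $H'\subseteq G'$ be connected reductive complex groups of the same rank. If the center of $H'$ is central in $G'$, then $H'=G'$.
\end{lem}

\begin{proof}
Fix a common maximal torus, and an inner product invariant under the Weyl group of $G'$. A root $\beta$ of $G'$ is trivial on the center of $H'$, which is the common kernel of the roots of $H'$. So $\beta=\alpha_1+\cdots+\alpha_k$ for some roots $\alpha_i$ of $H'$. We show by induction on $k$ that $\beta$ is a root of $H'$. We have $(\beta,\alpha_i)>0$ for some $i$. So either $\beta=\alpha_i$, or $\beta-\alpha_i$ is a root of $G'$, and then of $H'$ by induction. In the second case the root space of $\beta$ is the bracket of those of $\alpha_i$ and $\beta-\alpha_i$, so it lies in the Lie algebra of $H'$.
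\end{proof}

Thus $H=G$ as soon as $\rank H=n/q$. In the Weil type case, $H=M$ as soon as $\rank H\ge n/q-1$.

\begin{prop}\label{rankprop}
Let $\Lambda$ be either $\Omega$ or one of the sets $\Omega_\sigma\cup\Omega_{\overline\sigma}$. Write $|\Lambda|=2d$, and let $r$ be the dimension of the span of $\Lambda$. Then $2d\le2^r$. If $d$ is $1$ or a prime, then $r=d$.
\end{prop}

\begin{proof}
The restrictions to $\Lambda$ of the elements of $Y$ form an $r$-dimensional subspace $Y_\Lambda$ of the $d$-dimensional space of odd functions on $\Lambda$. By Lemma \ref{span} it has a basis of $\pm1$-valued functions. These separate the points of $\Lambda$, so $2d\le2^r$. This also gives $r=d$ when $d\le2$.

Let $d=p$ be an odd prime. The stabilizer of $\Lambda$ in $\Gamma$ is transitive on $\Lambda$ by Lemma \ref{transitive}, so it induces a permutation $\tau$ of order $p$. Let $\Delta$ be a $p$-cycle of $\tau$. Then $-\Delta$ is also a cycle, and it differs from $\Delta$ because $p$ is odd. So $\Lambda=\Delta\sqcup-\Delta$, and the odd functions on $\Lambda$ form the $\Q[\tau]$-module
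\[\Q^\Delta\cong\Q\oplus\Q(\zeta_p),\]
a sum of two non-isomorphic irreducible modules. The submodule $Y_\Lambda$ separates points, so $\tau$ acts nontrivially on it, and it contains the second summand. It contains the first because $\sum_{\lambda\in\Delta}\mu(\lambda)$ is odd, hence nonzero. So $r=p$.
\end{proof}

\begin{cor}\label{onto}
If $\rank G$ is $1$ or a prime, then $H=G$. If $\rank G_\sigma$ is $1$ or a prime, then $H_\C\to G_\sigma$ is surjective.
\end{cor}

\begin{proof}
By Proposition \ref{rankprop}, the image of $H_\C$ in $G_\C$, respectively in $G_\sigma$, has full rank. Its center is central by Schur's lemma, so Lemma \ref{bds} applies.
\end{proof}

\section{Main Results}\label{main}

\subsection{Hodge Numbers $(1,0,\ldots,0,1)$ and $(p,0,\ldots,0,p)$}

\begin{thm}\label{primethm}
Let $V$ be a simple polarizable $\Q$-Hodge structure of weight $w\ge1$ with Hodge numbers $(n,0,\ldots,0,n)$, where $n$ is $1$ or a prime. Then $Hg(V)=Lef(V)$.
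\end{thm}

\begin{proof}
By \eqref{rankG} the rank of $G$ divides $n$. Apply Corollary \ref{onto}.
\end{proof}

\subsection{Hodge Numbers $(4,0,\ldots,0,4)$}

\begin{thm}\label{fourthm}
Let $V$ be a simple polarizable $\Q$-Hodge structure of weight $w\ge1$ with Hodge numbers $(4,0,\ldots,0,4)$. Then $Hg(V)=Lef(V)$, with the following exceptions.
\begin{enumerate}
\item If $L=\Q$ and $w$ is odd, $Hg(V)_\C$ may be the image of $SL(2)^3$ acting on $\C^2\otimes\C^2\otimes\C^2$.
\item If $L=\Q$ and $w$ is even, $Hg(V)_\C$ may be $Spin(7)$ acting by the spin representation.
\item If $L$ is an imaginary quadratic field for which $V$ is of Weil type, then $Hg(V)$ is the special unitary group $M$.
\item If $L$ is a CM field of degree $8$, and $V$ is of Weil type for an imaginary quadratic field $E\subset L$, then $Hg(V)=SU_{L/E}$.
\end{enumerate}
All four exceptions occur.
\end{thm}

The groups in (1) and (2) are denoted $SL(2)\times SO(4)$ and $SO(7)$ in \cite{flapan}.

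\begin{proof}
If $q>1$, then $\rank G\le2$ and Corollary \ref{onto} gives $H=G$. So let $q=1$. Then $|\Omega|=8$, and $\rank H\ge3$ by Proposition \ref{rankprop}. In the situations of (3) and (4) this already gives $H=M$. If $\rank H=4$, then $H=G$. It remains to show that rank $3$ leads to one of the four exceptions.

Suppose $\rank H=3$. Take a basis $x_1,x_2,x_3\in\Gamma\mu$ of $Y$ as coordinates on $X^*(T)\otimes\Q$, with dual basis $e_1,e_2,e_3$. Then $\Omega$ is the cube $\{\pm1\}^3$. The only linear forms with values $\pm1$ on the cube are the $\pm x_i$. So $\Gamma$ acts by signed permutations, and it is transitive on the three coordinate axes. It is also transitive on the four long diagonals, by Lemma \ref{transitive}. Only $\pm1$ fix all four diagonals, so the image of $\Gamma$ in $S_4$ has order divisible by $12$ and contains $A_4$. Therefore $\Gamma$ is transitive on the six lines $\Q(e_i\pm e_j)$, these being the normals to the six pairs of long diagonals.

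By Lemma \ref{transitive}(1), a root is the difference of two vertices exchanged by a reflection of the cube. So it is an edge or a face diagonal, that is, an element of
\[R_1=\{\pm2e_i\}\qquad\text{or}\qquad R_2=\{\pm2e_i\pm2e_j: i\ne j\}.\]
The root system $R$ is stable under $\Gamma$ and $-1$. Hence it is $R_1$, $R_1\cup R_2$, $R_2$, or empty.

In the first two cases $H$ is semisimple and $\Weyl$ is transitive on $\Omega$, so $V_\C$ is irreducible and $L=\Q$. If $R=R_1$, the weights are those of $\C^2\otimes\C^2\otimes\C^2$. This representation is symplectic, so $w$ is odd and we have (1). If $R=R_1\cup R_2$, the roots are those of $B_3$ and the weights are those of its spin representation. This representation is orthogonal, so $w$ is even and we have (2).

In the last two cases the $\Weyl$-orbits are, respectively, the two tetrahedra $x_1x_2x_3=\pm1$ and the eight vertices. So $L$ is a field of degree $2$ or $8$. The two tetrahedra divide the embeddings of $L$ into two classes. This partition is Galois-invariant, and complex conjugation exchanges its classes because $\Omega_{\overline\sigma}=-\Omega_\sigma$. So the classes are the fibers of restriction to an imaginary quadratic field $E\subseteq L$. Since $\mu=\pm x_i$ sums to zero over each tetrahedron, $V$ is of Weil type for $E$, and we have (3) or (4).

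Examples of all four cases are given in Section \ref{examples}.
\end{proof}

\begin{rem}
The corresponding theorem in \cite{flapan} also tabulates the algebras $L$, as we do in Table \ref{table}. That no others occur is easily seen from the above. The degree $[L:\Q]$ divides $8$. A self-dual $W_\sigma$ has even dimension, since $0\notin\Omega$. No $G_\sigma$ is $SO(2)$, since $W_\sigma$ is irreducible, and this accounts for the dashes. Finally, if $L$ were a quaternion algebra over an imaginary quadratic field, we would have $H_\C=G_\C=GL(2)$. But $\mu$ would be either central or in $SL(2)$, contrary to Lemma \ref{span}. The existence of Hodge structures with the listed algebras is the result of Shimura \cite[Theorem 5]{shimura} and Totaro \cite[Theorem 4.1]{totaro}, and it plays no role in our proof.
\end{rem}

\begin{table}[h]
\caption{The groups $Lef(V)_\C$ for Hodge numbers $(4,0,\ldots,0,4)$}\label{table}
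\begin{tabular}{|c|c|c|c|}
\hline
$L$ & $[L:\Q]$ & Odd weight & Even weight\\
\hline
Type I & $1$ & $Sp(8)$ & $SO(8)$\\
 & $2$ & $Sp(4)^2$ & $SO(4)^2$\\
 & $4$ & $SL(2)^4$ & --\\
\hline
Type II & $4$ & $Sp(4)$ & $SO(4)$\\
 & $8$ & $SL(2)^2$ & --\\
\hline
Type III & $4$ & $SO(4)$ & $Sp(4)$\\
 & $8$ & -- & $SL(2)^2$\\
\hline
CM field & $2$ & $GL(4)$ & $GL(4)$\\
 & $4$ & $GL(2)^2$ & $GL(2)^2$\\
 & $8$ & $GL(1)^4$ & $GL(1)^4$\\
\hline
\end{tabular}
\end{table}

\subsection{Hodge Numbers $(2p,0,\ldots,0,2p)$}

\begin{thm}\label{2pthm}
Let $V$ be a simple polarizable $\Q$-Hodge structure of weight $w\ge1$ with Hodge numbers $(2p,0,\ldots,0,2p)$, where $p$ is an odd prime.
\begin{enumerate}
\item If $L$ is of Type I, II, or III, then $Hg(V)=Lef(V)$, unless $p=5$, $L=\Q$, $w$ is odd, and $Hg(V)_\C$ is the image of $SL(6)$ acting on $\bigwedge^3\C^6$.
\item Suppose $L$ is of Type IV and $V$ is of Weil type for an imaginary quadratic field $E\subseteq L$. Then $L$ is a CM field, and the following hold.
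\begin{enumerate}
\item If $[L:\Q]\ne4p$, then $Hg(V)=M=(Lef(V)\cap SL_E(V))^0$.
\item If $[L:\Q]=4p$ and $L/\Q$ is Galois, then $Hg(V)=M=SU_{L/E}$, unless $p\ge7$, $\Gal(L/E)$ is dihedral, and $Hg(V)$ is a torus of dimension $p$.
\end{enumerate}
\end{enumerate}
The exception in (1) occurs, and the exception in (2b) occurs for every $p\ge7$.
\end{thm}

\begin{proof}
The degree $q^2[F_0:\Q]$ of $L$ divides $4p$. If $q>1$, then $q=2$ and $[F_0:\Q]$ is odd. In that case $L$ is not of Type IV, and $H=G$ because $\rank G=p$. So we may assume that $L$ is a field. By Lemma \ref{bds} it suffices to prove, outside the exceptions, that $\rank H=2p$ in Type I and $\rank H\ge2p-1$ in Type IV. In Type I the center of $H$ acts by $\pm1$ on each $W_\sigma$, so $H$ is semisimple.

Call a simple factor of the Lie algebra of $H_\C$ \emph{active} if $\mu$ has a nonzero component in it. We use two facts.
\begin{itemize}
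\item[(A)] Every $\Gamma$-orbit of simple factors contains an active factor. This follows from Lemma \ref{span}.
\item[(B)] At most one active factor acts nontrivially on a given $W_\sigma$. Indeed, $W_\sigma$ is a tensor product over the factors, and two such factors would give $\mu$ at least three eigenvalues.
\end{itemize}
Let $g$ be the number of factors $G_\sigma$ of $G_\C$. Each has rank $2p/g$.

\medskip\noindent\emph{Case 1: $g=1$.}
Here $L=\Q$ and $W=W_\sigma$ is self-dual of dimension $4p$, or $L=E$ and $W$ is not self-dual and has dimension $2p$. In both cases $H_\C\subseteq SL(W)$, so $H$ is semisimple. Write $W=U_1\otimes\cdots\otimes U_k$, with one nontrivial representation for each simple factor. By (A) and (B), $\Gamma$ permutes the factors transitively. Since $\dim U_i$ is the size of every orbit in $\Omega$ of the Weyl group of the $i$th factor, the $U_i$ have equal dimensions. As $p^2\nmid\dim W$, we get $k=1$.

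By Lemma \ref{transitive}, $W$ is minuscule: its weights form one Weyl orbit. The minuscule representations of the simple Lie algebras are as follows \cite[Chapter VIII, \S7.3]{bourbaki}: the $\bigwedge^j\C^N$ for $\mathfrak{sl}_N$, which are self-dual exactly when $N=2j$; the standard representations of $\mathfrak{sp}_{2m}$ and $\mathfrak{so}_{2m}$; and representations whose dimension is $27$, $56$, or a power of $2$. These last dimensions are not $2p$ or $4p$. The standard representations of $\mathfrak{sp}_{4p}$ and $\mathfrak{so}_{4p}$, and that of $\mathfrak{sl}_{2p}$ or its dual, give the required rank. There remains $W=\bigwedge^j\C^N$ with $2\le j\le N-2$. Here $p\le N$, because $p$ divides $\binom Nj$.

If $L=\Q$, then $N=2j$ and $\binom{2j}{j}=4p\le8j$. This forces $j=3$ and $p=5$. Since $\bigwedge^3\C^6$ is symplectic, $w$ is odd, and we have the exception in (1).

If $L=E$, then $\binom N2\le2p\le2N$, so $N\le5$. As $W$ is not self-dual, $W$ or $W^*$ is $\bigwedge^2\C^5$. Write $\mu=\diag(m_1,\ldots,m_5)$ with $\sum m_i=0$, so that $m_i+m_j=\pm1$ for $i\ne j$. Then $m_5=-(m_1+m_2)-(m_3+m_4)$ is an even integer, and likewise so is every $m_i$. This contradicts $m_1+m_2=\pm1$.

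\medskip
From now on $g>1$. Then $H_\C$ surjects onto every $G_\sigma$ by Corollary \ref{onto}. Since $SO(2)$ does not act irreducibly, the remaining three cases cover all possibilities.

\medskip\noindent\emph{Case 2: $G_\sigma$ is $Sp(2p)$, $SO(2p)$, $Sp(4)$, $Sp(2)$, $GL(p)$, or $GL(2)$.}
The derived Lie algebra of $G_\sigma$ is simple, and its automorphisms preserve the standard representation up to duality. So exactly one simple factor of $H_\C$ acts nontrivially on $W_\sigma$. We claim that different pairs $\{\sigma,\overline\sigma\}$ give different factors.

If not, then $W_{\sigma'}\cong W_\sigma\otimes\chi$ for some $\sigma'\ne\sigma$ and some character $\chi$ of $H_\C$, and $\chi$ is nontrivial. In Type I this is impossible because $H$ is semisimple. In Type IV the number $g$ is prime and $\Gamma$ permutes the $g$ pairs transitively, so all pairs give the same factor. This is then the only simple factor, and it is active by (A). Hence every $\nu\in\Gamma\mu$ takes both values $\pm1$ on $\Omega_\sigma$, and also on $\Omega_{\sigma'}=\Omega_\sigma+\chi$. So $\nu(\chi)=0$, and $\chi$ is trivial by Lemma \ref{span}. This proves the claim.

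It follows that $H$ contains the derived group of $G$, which finishes Type I. In Type IV this derived group has rank $2p-g$. Let $\sigma_1,\ldots,\sigma_g$ be the embeddings of $L$ above one embedding of $E$, and consider
\[Y\longrightarrow\Q^g,\qquad\nu\longmapsto\Bigl(\sum_{\lambda\in\Omega_{\sigma_i}}\nu(\lambda)\Bigr)_i.\]
This map kills the coroots. It is nonzero: if $\dim W_\sigma=p$, the image of $\mu$ has odd entries, and if $\dim W_\sigma=2$, then $\det W_\sigma$ is nontrivial because $W_\sigma$ is not self-dual. Its image lies in the hyperplane of vectors with sum zero, since $H\subseteq M$. The image is also stable under $\Aut(\C/E)$, which permutes the $\sigma_i$ transitively and so induces a $g$-cycle. As $g$ is prime, the hyperplane is irreducible under this cycle. Hence $\rank H\ge(2p-g)+(g-1)=2p-1$.

\medskip\noindent\emph{Case 3: $G_\sigma=SO(4)$ and $g=p$.}
Each $W_\sigma$ is the tensor product of the standard representations of two simple factors $\mathfrak{sl}_2$. Form a graph with the simple factors as vertices and the $W_\sigma$ as edges. It has $p$ edges, no isolated vertex, and no repeated edge, the $W_\sigma$ being non-isomorphic. By (B), and since $\mu$ is nonzero on $W_\sigma$, each edge has exactly one active endpoint.

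Some $\tau\in\Gamma$ of $p$-power order permutes the edges cyclically. It has at most two orbits on the vertices, each of size $1$ or $p$. So the graph is a $p$-gon, a star, or a union of $p$ disjoint edges. A $p$-gon is impossible because $p$ is odd and active vertices would alternate with inactive ones. A star is impossible because (A) would make both its center and a leaf active. So there are $2p$ vertices, and $\rank H=2p$.

\medskip\noindent\emph{Case 4: $G_\sigma=GL(1)$, so $[L:\Q]=4p$, and $L/\Q$ is Galois.}
Now $H=T$, and $\Omega$ is the set of embeddings of $L$. We identify it with $\Gamma=\Gal(L/\Q)=D\times\langle c\rangle$, where $D=\Gal(L/E)$ and $c$ is complex conjugation, which acts as $-1$. Then $Y$ is the span of the left translates of the function $\mu$ on $D$. The group $D$ is cyclic or dihedral, and is generated by an element $\tau$ of order $p$ and an involution $s$. Put $\zeta=\zeta_p$ and
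\[A=\{k\in\Z/p:\mu(\tau^k)=1\},\quad B=\{k\in\Z/p:\mu(\tau^ks)=-1\},\quad a=\sum_{k\in A}\zeta^k,\quad b=\sum_{k\in B}\zeta^k.\]
The Weil type condition says $|A|=|B|$.

We cannot have $B=A+j$ with $t=\tau^js$ an involution. Otherwise $\mu(xt)=-\mu(x)$ for all $x\in D$, the same would hold for every function in $Y$, and $Y$ would not separate $t$ from $c$. So $B\ne A$, and if $D$ is dihedral then $B$ is not a translate of $A$.

The map
\[f\longmapsto\Bigl(\sum_kf(\tau^k),\ \sum_kf(\tau^k)\zeta^k,\ \sum_kf(\tau^ks)\zeta^k\Bigr)\]
identifies the functions on $D$ with sum zero with the $\Q[\tau]$-module $\Q\oplus\Q(\zeta)^2$. The image of $\mu$ is $(2|A|-p,\,2a,\,-2b)$, whose first entry is odd. So $Y$ contains the summand $\Q$. The rest of $Y$ is the $\Q(\zeta)$-span of the components of $\mu$ and $s\mu$. Up to a factor $2$, these are
\[(a,-b),\ (-b,a)\quad\text{if $D$ is cyclic},\qquad(a,-b),\ (-\overline b,\overline a)\quad\text{if $D$ is dihedral}.\]
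This span is nonzero, as $\tau$ acts nontrivially on $Y$. Hence $\dim H=2p-1$, except that $\dim H=p$ when
\begin{equation}\label{degenerate}
a=\pm b\quad(D\text{ cyclic}),\qquad\qquad|a|=|b|\quad(D\text{ dihedral}).
\end{equation}

The only rational linear relation among the $\zeta^k$ is that their sum vanishes. So $a=\pm b$ means that $1_A\mp1_B$ is constant. Since $|A|=|B|$ and $p$ is odd, this forces $A=B$, which was excluded. Likewise $|a|=|b|$ means that $A$ and $B$ have the same differences, counted with multiplicity. If $p\le5$, then after passing to complements if necessary we have $|A|=|B|\le2$. So $B$ is a translate of $A$, which was also excluded. Thus $\dim H=p$ only if $D$ is dihedral and $p\ge7$.

Examples of both exceptions are given in Section \ref{examples}.
\end{proof}

\section{Examples}\label{examples}

We use the usual argument with a very general Hodge structure, as in \cite[Section 8]{flapan}.

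\begin{lem}\label{generic}
Let $V$ be a $\Q$-vector space of dimension $2n$ with a bilinear form $\psi$, and let $S\subseteq\Aut(V,\psi)$ be a connected $\Q$-group whose real Lie algebra $\mathfrak{s}_\R$ is simple. Let $J\in\mathfrak{s}_\R$ satisfy $J^2=-1$. Suppose the form $\psi(x,y)$ if $w$ is even, or $\psi(Jx,y)$ if $w$ is odd, is symmetric and definite. Then $S$ is the Hodge group of a polarizable Hodge structure on $V$ of weight $w$ with Hodge numbers $(n,0,\ldots,0,n)$.
\end{lem}

\begin{proof}
For $h\in S(\R)^0$, take $V^{w,0}$ to be the $i$-eigenspace of $hJh^{-1}$. This Hodge structure is polarized by $\pm\psi$, and its Hodge group is the smallest $\Q$-group whose real Lie algebra contains $hJh^{-1}$. The conjugates of $J$ span an ideal, hence all of $\mathfrak{s}_\R$. So for each of the countably many proper rational subspaces $\mathfrak{a}\subset\mathfrak{s}$, the condition $hJh^{-1}\in\mathfrak{a}_\R$ defines a proper analytic subset of $S(\R)^0$. Choose $h$ outside all of these.
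\end{proof}

In each application below the commutant of $S$ is a field, so the Hodge structure is simple. Recall also that a CM type on a CM field $L$ defines a polarizable Hodge structure on $V=L$ of any weight $w\ge1$. Its Hodge group does not depend on $w$, and it is simple exactly when the type is primitive.

\subsection{The Exceptions for $n=4$}

Case (1) of Theorem \ref{fourthm} is Mumford's example \cite[Section 4]{mumford}, which may be regraded to any odd weight. Case (4) is given by Mumford's simple CM fourfold with an exceptional Hodge class \cite{pohlmann}.

For (2), let $V$ be the rational Cayley numbers and $\psi$ the norm form. The left multiplications $\gamma_1,\ldots,\gamma_7$ by the imaginary units are skew, anticommute, and have square $-1$. The products $\gamma_i\gamma_j$ with $i<j$ span the Lie algebra of $Spin(7)$. Apply Lemma \ref{generic} with $J=\gamma_1\gamma_2$.

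For (3), let $V=\Q(i)^4$ and $J=\diag(i,i,-i,-i)$. If $w$ is even, take $S=SU(4)$ and $\psi$ the real part of the standard Hermitian form. If $w$ is odd, take $S=SU(2,2)$ and $\psi$ the imaginary part of the Hermitian form $\diag(1,1,-1,-1)$.

\subsection{The Exception for $n=10$}

Give $\Q(i)^6$ the Hermitian form $\phi=\diag(1,1,1,1,1,-1)$, linear in the first variable. The induced form on $\bigwedge^3\Q(i)^6$ has the orthogonal basis $e_I$, with $\phi(e_I,e_I)=\epsilon_I$ equal to $-1$ if $6\in I$ and to $1$ otherwise. Define an antilinear operator $*$ by
\[x\wedge *y=\phi(x,y)\,e_1\wedge\cdots\wedge e_6.\]
It commutes with $SU(5,1)$, and $**e_I=(-1)^{3\cdot3}\epsilon_I\epsilon_{I^c}e_I=e_I$. So its fixed space $V$ is a $20$-dimensional rational representation of $SU(5,1)$ with $V_\C\cong\bigwedge^3\C^6$.

The element $J=\frac i3\diag(1,1,1,1,1,-5)$ of $\mathfrak{su}(5,1)$ acts on $e_I$ by $i\epsilon_I$. With $\psi=\operatorname{Im}\phi$, the form $\psi(Jx,y)=\operatorname{Re}\sum_Ix_I\overline{y}_I$ is symmetric and positive definite. Lemma \ref{generic} gives, in every odd weight, a Hodge structure with $n=10$ and $L=\Q$ whose Hodge group has dimension $35$. It is therefore not $Lef(V)=Sp(20)$.

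\subsection{CM Fields of Degree $4$ and $2p$}

In these cases \cite[Theorem 12.7]{flapan} gives the derived group of $G$ as the Hodge group. Case 2 of our proof shows that the center of $H$ has dimension $g-1>0$.

Such Hodge structures exist. By \cite[Theorem 5]{shimura}, the general abelian variety with an action of a CM field $L$ and prescribed signatures has endomorphism algebra exactly $L$, provided that some signature is indefinite and not all are $(1,1)$. Take $L\supset E$ and, above one embedding of $E$, the signatures $(1,p-1),(p-1,1)$ if $[L:\Q]=4$, or $(2,0),(0,2),(1,1),\ldots,(1,1)$ if $[L:\Q]=2p$. Both choices are of Weil type.

\subsection{Dihedral CM Fields of Degree $4p$}

Let $p\ge7$. There is a real quadratic field with class number divisible by $p$ \cite{weinberger}. An unramified cyclic extension of it of degree $p$ is a totally real dihedral field $F$ of degree $2p$. Let $E=\Q(i)$ and $L=F(i)$. In the notation of Case 4, define a CM type $\mu$ on $L$ by
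\[A=\{0,1,3\},\qquad B=-A.\]
It is of Weil type because $|A|=|B|$.

The type is primitive if no $y\ne1$ in $\Gamma$ satisfies $\mu(xy)=\mu(x)$ for all $x$. Such a $y$ would make $A+j$ equal to $A$ with $j\ne0$, or to the complement of $A$ or of $B$, or to $B$. The first is impossible as $p$ is prime, and the second as $3\ne p-3$. The last is impossible because the gaps $1,2,p-3$ between consecutive elements of $A$ are distinct, and they occur in the opposite cyclic order in $B$.

So we obtain a simple Hodge structure with endomorphism algebra $L$. Since $b=\overline a$, criterion \eqref{degenerate} shows that its Hodge group has dimension $p$. Thus the lower bound $2p-1$ used in \cite[Proposition 11.7]{flapan} does not hold for all Galois CM fields of degree $4p$.

\section{Applications to the Hodge Conjecture for Abelian Varieties}\label{applications}

The application in \cite{flapan} to Types I and II goes through once the tenfolds of Theorem \ref{2pthm}(1) are set aside.

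\begin{cor}
Let $X$ be a simple complex abelian variety of dimension $2p$, for $p$ an odd prime, whose endomorphism algebra $L$ is of Type I or II. If $p=5$ and $L=\Q$, assume that the Hodge group of $X$ is not of type $A_5$. Then every power of $X$ satisfies the Hodge Conjecture and the General Hodge Conjecture.
\end{cor}

\begin{proof}
By Theorem \ref{2pthm}, the Hodge and Lefschetz groups of $H^1(X,\Q)$ are equal. For Types I and II, this equality implies that the Hodge classes on all powers of $X$ are generated by divisor classes \cite{murty}, so the Hodge Conjecture holds for them. Under the same hypotheses, the Hodge Conjecture for all powers of $X$ implies the General Hodge Conjecture for all powers of $X$ \cite[Theorem 5.1]{abdulali}.
\end{proof}

\end{document}
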